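\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\caA}{\mathcal A}
\newcommand{\caE}{\mathcal E}
\newcommand{\caF}{\mathcal F}
\newcommand{\caG}{\mathcal G}
\newcommand{\caK}{\mathcal K}
\newcommand{\caN}{\mathcal N}
\newcommand{\caR}{\mathcal R}
\newcommand{\tH}{\widetilde H}
\newcommand{\tE}{\widetilde E}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
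\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\title{Localization and Poisson Statistics in the Quantum Sun model\\ up to the Avalanche Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Quantum Sun model a finite bath interacts with a half-line of spins, with strength $\alpha^i$ for the $i$-th spin. Localization and Poissonian spectral statistics are conjectured for $\alpha<1/\sqrt2$, and De Roeck and Hannani proved them for small $\alpha$. We prove both for every $\alpha<1/\sqrt2$. We also prove that, for every $\alpha<1$ and every fixed bath, the model is localized on an event of positive probability. The delocalization expected above $1/\sqrt2$ therefore cannot hold with probability tending to one.
\end{abstract}

\section{Model and results}

\subsection{Introduction}

Anderson localization \cite{Anderson} has two standard signatures: eigenvectors concentrate on few basis vectors, and nearby eigenvalues form a Poisson process. Physicists have studied both in interacting systems since \cite{BAA,GMP}, but there are few theorems. Imbrie's work on spin chains \cite{Imbrie} assumes a bound on level attraction. Unconditional results concern, for instance, heat conduction \cite{DGHP} or fixed energy intervals at the bottom of the spectrum \cite{EK}. See \cite{Huv} for a recent introduction.

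The main threat to many-body localization is the avalanche \cite{DRH}: a thermal region absorbs neighboring spins and becomes a better bath each time it does so. The Quantum Sun model \cite{DRH,LHD,SV} isolates this mechanism. A bath that has absorbed $i$ spins has level spacing $2^{-i}$ and matrix elements $2^{-i/2}$, so the next spin is resonant if $\alpha^i2^{i/2}\gg1$. This predicts a transition at $\alpha=1/\sqrt2$.

The closest earlier work is that of De Roeck and Hannani \cite{DH}. They proved localization for $\alpha<1/8$, and Poisson statistics for $\alpha\le\alpha_0$ with a small unspecified $\alpha_0$. We know of no later improvement. For the ultrametric ensemble, a random matrix analogue of the model, von Soosten and Warzel \cite{vSW} treated the whole localized phase. Their proof uses independent matrix entries, whereas the Quantum Sun model has only $2n$ random variables in dimension of order $2^n$. Here we treat the whole conjectured localized phase of the Quantum Sun model.

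\subsection{The model}

The bath has Hilbert space $\CC^D$ and a deterministic self-adjoint Hamiltonian $H_B$. On $\CC^D\otimes(\CC^2)^{\otimes n}$, which has dimension $N_n=D2^n$, we consider
\begin{equation}\label{eq:model}
H_n=H_B+\sum_{i=1}^n\left(h_iZ_i+\alpha^ig_iV_iX_i\right),
\end{equation}
where
\begin{enumerate}
\item $X_i,Z_i$ are the Pauli matrices of spin $i$, and $0<\alpha<1$;
\item the $V_i$ are deterministic self-adjoint operators on the bath with $\|V_i\|\le1$;
\item the $h_i,g_i$ are independent and uniform on $[-\frac12,\frac12]$, with variance $\mathsf s^2=\frac1{12}$.
\end{enumerate}
The model of \cite{DH} is the case where $D=2^{n_B}$ and every $V_i$ is the Pauli matrix $X$ of the first bath spin. Our $n$ does not count the bath spins.

\subsection{Fock-space localization}

Let $\Sigma_n=\{\pm1\}^n$. For $\sigma\in\Sigma_n$ put $P_{\sigma_{\ge\ell}}=\prod_{i=\ell}^n\frac12(1+\sigma(i)Z_i)$. To a unit vector $\psi$ we attach the configuration $\sigma(i)=\sgn\langle\psi,Z_i\psi\rangle$, with $\sgn0=1$, and the number
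\[
\varepsilon_\ell(\psi)=1-\langle\psi,P_{\sigma_{\ge\ell}}\psi\rangle .
\]
Let $(\psi_{n,j})_{j\le N_n}$ be any measurably chosen orthonormal eigenbasis of $H_n$.

\begin{theorem}\label{thm:loc}
There are constants $C_\alpha$, depending only on $\alpha$, such that for all $\ell\ge1$:
\begin{enumerate}
\item[(a)] if $\alpha<2^{-1/2}$, then $\displaystyle\EE\,\sup_{n\ge\ell}\frac1{N_n}\sum_j\varepsilon_\ell(\psi_{n,j})\le C_\alpha D^{1/2}(2^{1/2}\alpha)^\ell$;
\item[(b)] if $\alpha<2^{-3/2}$, then $\displaystyle\EE\,\sup_{n\ge\ell}\max_j\varepsilon_\ell(\psi_{n,j})\le C_\alpha D^{3/2}(2^{3/2}\alpha)^\ell$.
\end{enumerate}
\end{theorem}

Part (a) is localization of most eigenvectors, which is the form in which \cite{DH} states the conjecture. If $\varepsilon_\ell(\psi)\le\frac12$, then the inverse participation ratio $(\sum_x|\psi(x)|^4)^{-1}$ in the product basis is at most $2N_\ell$. The ratio of a uniformly chosen eigenvector is therefore tight as $n\to\infty$. Part (b) concerns all eigenvectors at once, as does \cite[Theorem 1]{DH} for $\alpha<1/8$.

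\subsection{Level statistics}

\begin{assumption}\label{ass}
For some $m_0\ge0$ and some real values of $(h_i,g_i)_{i\le m_0}$, the eigenvalues $E_a$ of $H_{m_0}$ satisfy: (i) $E_a\ne E_b$ for $a\ne b$; (ii) $E_a+E_b\ne0$ for all $a,b$.
\end{assumption}

For $m_0=0$ this is the assumption on $H_B$ made in \cite{DH}, where examples show that Poisson statistics can fail if either condition is dropped. Let $E^{(n)}_1\le\dots\le E^{(n)}_{N_n}$ be the eigenvalues of $H_n$, and put
\[
\xi_n=\sum_{j}\delta_{E^{(n)}_j/w_n},\qquad w_n=\frac{\mathsf s\sqrt{2\pi n}}{N_n}.
\]
The main result extends \cite[Theorem 2]{DH} to the full conjectured range.

\begin{theorem}\label{thm:main}
Let $\alpha<1/\sqrt2$ and let Assumption \ref{ass} hold. Then $\xi_n$ converges in distribution to the Poisson process of intensity one. That is, for every continuous compactly supported $\varphi\ge0$,
\[
\lim_{n\to\infty}\EE\exp\Big(-\int\varphi\,d\xi_n\Big)=\exp\Big(-\int(1-e^{-\varphi(x)})\,dx\Big).
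\]
\end{theorem}

\subsection{Dissolution of resonances}

The main input for Theorem \ref{thm:main} is the absence of level attraction for most levels.

\begin{theorem}\label{thm:dis}
Let $\alpha<1/\sqrt2$, let Assumption \ref{ass}(i) hold, and let $0<\theta<1/2$. Almost surely, the fraction of eigenvalues of $H_n$ that lie within $\theta^n$ of another eigenvalue tends to zero.
\end{theorem}

The bound $\theta<1/2$ is optimal, since $N_n$ levels lie in an interval of length $O(n)$. Theorem 3 of \cite{DH} is the corresponding statement for small $\alpha$ and small $\theta$.

\subsection{Beyond the threshold}

For $\alpha>1/\sqrt2$ the model is expected to delocalize. We show that for a fixed bath this cannot happen with probability tending to one. View a vector $\psi$ as a function $\Sigma_n\to\CC^D$, and define
\[
d(\sigma,\tau)=\sum_{i:\,\sigma(i)\ne\tau(i)}i,\qquad Q_n(\sigma,\tau)=\sum_j|\psi_{n,j}(\sigma)|\,|\psi_{n,j}(\tau)|.
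\]
Note that $Q_n(\sigma,\tau)$ bounds the norm of the $(\sigma,\tau)$ block of $e^{-itH_n}$ for all $t$.

\begin{theorem}\label{thm:msa}
Let $0<\alpha<1$ and $\frac12<\zeta<1$. For any bath there are an event $\Omega_0$ with $\PP(\Omega_0)>0$ and constants $C,c>0$ such that, for all $n$, all $\sigma,\tau\in\Sigma_n$ and all $\ell\le n$,
\begin{equation}\label{eq:msa}
\EE\big[\chi(\Omega_0)Q_n(\sigma,\tau)\big]\le Ce^{-c\,d(\sigma,\tau)^\zeta},\qquad
\EE\Big[\chi(\Omega_0)\frac1{N_n}\sum_j\varepsilon_\ell(\psi_{n,j})\Big]\le Ce^{-c\,\ell^\zeta}.
\end{equation}
If $\sup_i\|V_i\|$ is small enough, then $\PP(\Omega_0)$ can be taken as close to one as desired.
\end{theorem}

The event $\Omega_0$ forces only finitely many $g_i$ to be small. For $\alpha>1/\sqrt2$, all distant spins thus remain coupled far above the avalanche threshold. The theorem agrees with the physical picture that an avalanche needs a sufficiently effective seed \cite{DRH,CC}.

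\subsection{Remarks}

\begin{enumerate}
\item We do not prove delocalization for any $\alpha$. In particular, we do not show that the conclusions of Theorems \ref{thm:loc}--\ref{thm:dis} fail for $\alpha\ge1/\sqrt2$, and we do not determine the spectral statistics there. For $2^{-3/2}\le\alpha<2^{-1/2}$ we control most eigenvectors, not all of them.
\item Replacing $H_B$ by $H_B-E$ gives Theorem \ref{thm:main} around any fixed energy $E$. Condition (ii) then reads $E_a+E_b\neq2E$.
\item We use that the coupling flips spin $i$. Couplings with a component along $Z_i$, which are mentioned in a remark in \cite{DH}, are not covered.
\end{enumerate}

\subsection{Short outline of the proofs}

\paragraph{Localization.} The $m$-th coupling has norm of order $\alpha^m$, but after averaging over $h_m$ it spreads a level only over a width $\alpha^{2m}$. We prove this by complexifying $h_m$, as in the Lloyd model and in spectral averaging \cite{Lloyd,SW}. This width is below the level spacing exactly when $\alpha<1/\sqrt2$. Two close levels can only spoil the conservation of $Z_\ell$ if they move at different speeds with $h_\ell$. Such encounters are counted by the degree of a polynomial.

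\paragraph{Comparison.} As in \cite{DH}, we compare $H_n$ with the semi-perturbed Hamiltonian, in which the last couplings are switched off. In place of the norm of the perturbation we estimate its Birman--Schwinger operator, whose squared Hilbert--Schmidt norm is about $2^n\alpha^{2m}$ when the couplings beyond $m$ are removed.

\paragraph{Dissolution.} From \cite{DH} we take the idea of following a resonant patch through the scales and applying a Cartan-type estimate in the couplings, with $g=0$ as reference point. There the estimate is applied to one spin at a time, which loses a constant per spin and requires small $\alpha$. We apply it to $k$ spins at once and lose only $\log k$. This mild dependence on the dimension is familiar from multivariate Remez inequalities \cite{BG,NSV}. Anti-resonances, introduced in \cite{DH}, turn out to be resonances of the same model with a doubled bath.

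\paragraph{Moments.} The last step towards Theorem \ref{thm:main} is a factorial moment computation. It follows \cite{BCMN} and \cite{DH}, including the counting of linearly dependent configurations.

\paragraph{Beyond the threshold.} Balls in the metric $d$ have subexponential volume, a feature that is also used in infinite-dimensional KAM theory \cite{Poschel}. We run a multiscale analysis in the spirit of \cite{FS,vDK}. A Wegner estimate for many boxes is strong enough to allow a union bound over all spin configurations.

\subsection{Plan of the paper and conventions}

Section \ref{sec:loc} proves Theorem \ref{thm:loc}, and Section \ref{sec:comp} contains the comparison. Sections \ref{sec:dis} and \ref{sec:anti} treat resonances and anti-resonances. Section \ref{sec:mom} proves Theorem \ref{thm:main}. Section \ref{sec:msa} proves Theorem \ref{thm:msa} and can be read independently. The appendices contain two analytic lemmas.

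Constants $C,c>0$ may depend on the fixed parameters but not on scales. We write $\chi$ for indicator functions, $\caF_m$ for the $\sigma$-algebra generated by $(h_i,g_i)_{i\le m}$, and $\sigma^i$ for $\sigma$ with spin $i$ flipped. Operators are identified with their tensor products with the identity. For an $N\times N$ matrix, $\|A\|_{\HS}^2=\Tr A^*A$ and $\|A\|_2^2=N^{-1}\Tr A^*A$. Finally, $\caN(A,E)$ is the number of eigenvalues of $A$ below $E$.

\section{Preliminaries and proof of localization}\label{sec:loc}

\subsection{Adding one spin}

\begin{lemma}\label{lem:golden}
Let $H,V$ be self-adjoint matrices with $\|V\|\le1$, let $\gamma\in\RR$, and let $h$ be uniform on $[-\frac12,\frac12]$. Let $H\phi=E\phi$ with $\|\phi\|=1$, and let $s=\pm1$. Denote by $\nu$ the spectral measure of $H+hZ+\gamma VX$ in the vector $\phi\otimes|s\rangle$. Then for $\eta>0$,
\[
\EE\,\nu\{\lambda:|\lambda-E-sh|>\eta\}\le2\pi\gamma^2/\eta .
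\]
\end{lemma}

\begin{proof}
Put $y=2sh$. By the Schur complement formula,
\[
\int\frac{\nu(d\lambda)}{\lambda-E-sh-i\eta}=G(y):=\big\langle\phi,\big(H-E-i\eta-\gamma^2V(H-E-y-i\eta)^{-1}V\big)^{-1}\phi\big\rangle .
\]
For $\im y\ge0$ the matrix in the outer bracket has imaginary part at most $-\eta$. Hence $G$ is bounded and holomorphic on the closed upper half-plane, and $u=1-\eta\im G$ is bounded and harmonic there. For real $y$,
\[
u(y)=\int\frac{(\lambda-E-sh)^2}{(\lambda-E-sh)^2+\eta^2}\,\nu(d\lambda)\ge\tfrac12\,\nu\{|\lambda-E-sh|>\eta\}\ge0.
\]
The Poisson kernel of the point $i$ is at least $1/(2\pi)$ on $[-1,1]$, so $\EE u(y)\le\pi u(i)$. At $y=i$ the term containing $\gamma^2$ has norm at most $\gamma^2$. The resolvent identity gives $|G(i)-i/\eta|\le\gamma^2/\eta^2$, so $u(i)\le\gamma^2/\eta$.
\end{proof}

\subsection{Counting level crossings}

Let $A,B$ be self-adjoint $N\times N$ matrices. By Rellich's theorem \cite[Chapter II, Section 6]{Kato}, the eigenvalues $\lambda_a(u)$ and orthonormal eigenvectors $\phi_a(u)$ of $A+uB$ can be chosen real analytic in $u\in\RR$. Then $\lambda_a'=\langle\phi_a,B\phi_a\rangle$.

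\begin{lemma}\label{lem:cross}
For $r>0$, $\ \int_\RR\sum_{a,b}\chi(|\lambda_a-\lambda_b|\le r)\,|\lambda_a'-\lambda_b'|\,du\le2rN^2$.
\end{lemma}

\begin{proof}
By the area formula, the integral equals $\int_{-r}^r\#\{(a,b,u):\lambda_a(u)-\lambda_b(u)=s\}\,ds$. For all but finitely many $s$,
\[
\prod_{a,b}(\lambda_a(u)-\lambda_b(u)-s)=\det\big((A+uB)\otimes1-1\otimes(A+uB)-s\big)
\]
is a nonzero polynomial in $u$ of degree at most $N^2$. The number of triples is at most the number of its zeros, counted with multiplicity.
\end{proof}

\subsection{Approximate integrals of motion}

Let $\caA_m$ be the algebra of functions of $H_m$. The orthogonal projection onto it is
\[
\caE_m(A)=\sum_P\frac{\Tr PA}{\Tr P}\,P,
\]
where $P$ runs over the eigenprojections of $H_m$. It does not increase the operator norm. For $1\le\ell\le m$ put
\[
F_{\ell,\ell-1}=Z_\ell,\qquad F_{\ell,m}=\caE_m(Z_\ell),\qquad\epsilon_{\ell,m}=\|F_{\ell,m-1}-\caE_m(F_{\ell,m-1})\|_2 .
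\]

\begin{proposition}\label{prop:step}
For all $1\le\ell\le m$ we have $\EE\,\epsilon_{\ell,m}^2\le15\,\alpha^m\sqrt{N_m}$.
\end{proposition}

\begin{proof}
Let $(E_a,\phi_a)$ be the eigenpairs of $H_{m-1}$. For $x=(a,s)$ put $\Psi_x=\phi_a\otimes|s\rangle$ and $\tE_x=E_a+sh_m$. The operator $F=F_{\ell,m-1}$ is diagonal in the basis $\Psi_x$, with entries $F_x\in[-1,1]$.

Define $f(\lambda)=F_y$, where $\tE_y$ is a level nearest to $\lambda$. If $\nu_x$ is the spectral measure of $H_m$ in $\Psi_x$, then
\[
\epsilon_{\ell,m}^2\le\|F-f(H_m)\|_2^2=\frac1{N_m}\sum_x\int(F_x-f(\lambda))^2\,\nu_x(d\lambda).
\]
If $|\lambda-\tE_x|\le\eta$, the level nearest to $\lambda$ lies within $2\eta$ of $\tE_x$. Therefore
\[
\epsilon_{\ell,m}^2\le\frac4{N_m}\sum_x\nu_x\{|\lambda-\tE_x|>\eta\}+\frac1{N_m}\sum_{x,y}\chi(|\tE_x-\tE_y|\le2\eta)\,(F_x-F_y)^2 .
\]
By Lemma \ref{lem:golden}, the first term has expectation at most $2\pi\alpha^{2m}/\eta$. We split the second term according to the values of $s$ in $x$ and $y$.

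If these values are opposite, the indicator has probability at most $2\eta$ with respect to $h_m$. These pairs contribute at most $4N_m\eta$.

If they are equal and $\ell=m$, then $F_x=F_y$. If they are equal and $\ell<m$, view $H_{m-1}$ as a function of $u=h_\ell$. Outside a discrete set of $u$, two analytic eigenvalues coincide only if they do so identically, and then $F_{(a,s)}=\lambda_a'(u)$. We use $(F_x-F_y)^2\le2|F_x-F_y|$ and Lemma \ref{lem:cross}. These pairs contribute at most $4N_m^{-1}\cdot4\eta N_{m-1}^2=4N_m\eta$.

The total is $2\pi\alpha^{2m}/\eta+8N_m\eta$. Take $\eta=\alpha^m/\sqrt{N_m}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}

Let $\psi$ be a unit eigenvector of $H_n$ and $z_i=\langle\psi,Z_i\psi\rangle$. Since $1-P_{\sigma_{\ge\ell}}\le\sum_{i\ge\ell}\frac12(1-\sigma(i)Z_i)$, and since $1-z_i^2=\min_{c\in\CC}\|(Z_i-c)\psi\|^2$, we have
\begin{equation}\label{eq:eps}
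\varepsilon_\ell(\psi)\le\frac12\sum_{i=\ell}^n(1-z_i^2),\qquad1-z_i^2\le\|(Z_i-G)\psi\|^2\quad\text{for all }G\in\caA_n .
\end{equation}

(a) As $F_{i,m}$ is the best approximation of $Z_i$ in $\caA_m$,
\[
\|Z_i-F_{i,m}\|_2\le\|Z_i-\caE_m(F_{i,m-1})\|_2\le\|Z_i-F_{i,m-1}\|_2+\epsilon_{i,m}.
\]
Hence $\sup_n\|Z_i-F_{i,n}\|_2\le\sum_{m\ge i}\epsilon_{i,m}$. By Proposition \ref{prop:step} and Minkowski's inequality, this sum has second moment at most $C_\alpha D^{1/2}(2^{1/2}\alpha)^i$. Average \eqref{eq:eps} over the eigenbasis, with $G=F_{i,n}$, and sum over $i\ge\ell$.

(b) Put $G_m=\caE_m(F_{i,m-1})$ and $e_m=\sqrt{N_m}\,\epsilon_{i,m}$, so that $\|F_{i,m-1}-G_m\|\le e_m$. The sum $U=\sum_{m\ge i}e_m$ satisfies $\EE U^2\le C_\alpha D^{3/2}(2^{3/2}\alpha)^i$.

Suppose $U\le\frac18$. We claim that $F_{i,m}$ has no spectrum in $(-\frac34,\frac34)$ and that
\[
\|Z_i-\sgn F_{i,m}\|\le2(e_i+\dots+e_m)\le\tfrac14 .
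\]
This is trivial for $m=i-1$. If it holds for $m-1$, then neither $F_{i,m-1}$ nor $G_m$ has spectrum in $(-\frac12,\frac12)$. The principal value formula $\sgn A=\pi^{-1}\int(A-it)^{-1}dt$ and the resolvent identity give $\|\sgn F_{i,m-1}-\sgn G_m\|\le2e_m$. So $S=\sgn G_m\in\caA_m$ satisfies $\|Z_i-S\|\le2(e_i+\dots+e_m)$. Moreover $\|F_{i,m}-S\|=\|\caE_m(Z_i-S)\|\le\frac14$. Since $F_{i,m}$ commutes with $S$, it has the stated gap and $\sgn F_{i,m}=S$. This proves the claim.

By \eqref{eq:eps}, $1-z_i^2\le64U^2$ for all $n$ and all eigenvectors. This bound is trivial when $U>\frac18$. Take expectations and sum over $i\ge\ell$. \qed

\section{Comparison with the semi-perturbed Hamiltonian}\label{sec:comp}

Let $m\ge1$ and $n\ge m+2$. Write $H_n=\tH+W(g)$, where
\[
\tH=H_m+\sum_{i=m+1}^nh_iZ_i,\qquad W(g)=\sum_{i=m+1}^n\alpha^ig_iV_iX_i .
\]
The eigenvalues of $\tH$ are $\tE_{a,\sigma}=E^{(m)}_a+\sigma\cdot h$, where $\sigma\cdot h=\sum_{i=m+1}^n\sigma(i)h_i$. We call $(a,\sigma)$ a \emph{label}.

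For $E\in\RR$, let $\Pi$ be the spectral projection of $\tH$ on $\{|\lambda-E|\ge\alpha^{2m}\}$. Let $T$ be $|\tH-E|^{-1/2}$ on the range of $\Pi$ and zero on its complement. Define
\[
Y(E)=\rank(1-\Pi)+\sum_{i=m+1}^n\alpha^{2i}\|TV_iX_iT\|_{\HS}^2 .
\]
This random variable does not depend on $g_{m+1},\dots,g_n$.

\begin{proposition}\label{prop:BS}
For every $E\in\RR$ the following hold.
\begin{enumerate}
\item[(i)] $\EE\,Y(E)\le Cn^2N_n\alpha^{2m}$, with $C$ independent of $E$.
\item[(ii)] $|\caN(H_n,E)-\caN(\tH,E)|\le Y(E)$.
\item[(iii)] If $R\ge1$ and $R^2Y(E)<1$, then for all complex $g$ with $\max_i|g_i|\le R$, the matrix $\tH+W(g)$ has no eigenvalue with real part $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Given $\caF_m$, each $\tE_{a,\sigma}$ has density at most one. So the rank has expectation at most $2\alpha^{2m}N_n$. Next, with $f(x)=\chi(|x|\ge\alpha^{2m})/|x|$ and $\phi_a$ the eigenvectors of $H_m$,
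\[
\|TV_iX_iT\|_{\HS}^2=\sum_{\sigma,a,b}|\langle\phi_a,V_i\phi_b\rangle|^2\,f(\tE_{a,\sigma}-E)\,f(\tE_{b,\sigma^i}-E).
\]
Choose $i'\ne i$ in $\{m+1,\dots,n\}$ and condition on all variables except $h_i,h_{i'}$. The two arguments of $f$ then have a joint density bounded by $\frac12$ and supported in a square of side $2$. The integral of $f$ over an interval of length $2$ is at most $2+2\log\alpha^{-2m}\le Cn$. So the product of the two factors $f$ has conditional expectation at most $Cn^2$. Finally, $\sum_{\sigma,a,b}|\langle\phi_a,V_i\phi_b\rangle|^2\le N_n$.

(ii) Put $\caK=TW(g)T$. Different $i$ give disjoint sets of matrix entries, so
\begin{equation}\label{eq:K}
\|\caK\|_{\HS}^2=\sum_i|g_i|^2\alpha^{2i}\|TV_iX_iT\|_{\HS}^2 .
\end{equation}
By interlacing, compression to the range of $\Pi$ lowers each counting function by an amount between $0$ and $\rank(1-\Pi)$. On this range, with $S=\sgn(\tH-E)$, the compressions of $\tH-E$ and $H_n-E$ are congruent to $S$ and $S+\caK$. Split $\caK$ spectrally as $\caK_1+\caK_2$, with $\|\caK_1\|<1$ and $\rank\caK_2\le\|\caK\|_{\HS}^2$. Adding $\caK_1$ to $S$ does not change the number of negative eigenvalues. Adding $\caK_2$ changes it by at most $\rank\caK_2$.

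(iii) Here $\Pi=1$, and $\|\caK\|<1$ by \eqref{eq:K}. For real $t$,
\[
T(\tH+W(g)-E-it)T=(S-itT^2)+\caK .
\]
The bracket on the right is normal with eigenvalues of modulus at least one. Hence the sum is invertible.
\end{proof}

\section{Dissolution of resonant patches}\label{sec:dis}

In this section $\alpha<1/\sqrt2$ and Assumption \ref{ass}(i) holds. Enlarging $\theta$ strengthens Theorem \ref{thm:dis}, so we assume $\alpha^2<\theta<\frac12$.

For $n\ge m\ge m_0$, the matrices $H_n$ and $\tH$ almost surely have simple spectrum. Indeed, their discriminants are polynomials in the disorder. These polynomials are nonzero: use the values from Assumption \ref{ass} for $i\le m_0$, and take $g_i=0$ and generic $h_i$ for $i>m_0$.

\subsection{Controlling the size of a patch}

For $p\ge1$ define
\[
\rho_n(p)=\frac1{N_n}\#\{r\le N_n-p:\ E^{(n)}_{r+p}-E^{(n)}_r\le\theta^n\}.
\]
Theorem \ref{thm:dis} says that $\rho_n(1)\to0$ almost surely.

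Let $m\ge m_0$ and $2\le n-m\le5\sqrt m$. Call a label $(a,\sigma)$ \emph{crowded} if $|\tE_{b,\tau}-\tE_{a,\sigma}|\le\theta^m$ for some $b$ and some $\tau\ne\sigma$. Since $(\tau-\sigma)\cdot h$ has density at most $\frac12$,
\begin{equation}\label{eq:crowd}
\PP\big((a,\sigma)\text{ is crowded}\mid\caF_m\big)\le N_n\theta^m\le Ce^{-cm}.
\end{equation}

\begin{lemma}\label{lem:block}
For such $m,n$ there is a random variable $\Delta_{m,n}\ge0$ with $\EE\Delta_{m,n}\le Ce^{-cm}$ such that $\rho_n(p)\le\rho_m(p)+\Delta_{m,n}$ for all $p$, almost surely.
\end{lemma}

\begin{proof}
Let $\tE_1<\tE_2<\dots$ be the ordered eigenvalues of $\tH$. Both spectra lie in $[-Cn,Cn]$, so Proposition \ref{prop:BS} gives
\[
\EE\sum_r|E^{(n)}_r-\tE_r|=\EE\int|\caN(H_n,E)-\caN(\tH,E)|\,dE\le Cn^3N_n\alpha^{2m}.
\]
Let $\Delta'$ be the fraction of $r$ with $|E^{(n)}_r-\tE_r|>\theta^m/4$. Then $\EE\Delta'\le Cn^3(\alpha^2/\theta)^m$. Let $\Delta''$ be the fraction of crowded labels.

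Suppose that $E^{(n)}_{r+p}-E^{(n)}_r\le\theta^n$, that neither $r$ nor $r+p$ is counted in $\Delta'$, and that the label $(a,\sigma)$ of $\tE_r$ is not crowded. Then $\tE_{r+p}-\tE_r\le\theta^m$, and the levels $\tE_r,\dots,\tE_{r+p}$ all have the same $\sigma$. Hence $E^{(m)}_{a+p}-E^{(m)}_a\le\theta^m$. So we may take $\Delta_{m,n}=2\Delta'+\Delta''$.
\end{proof}

\subsection{A tagged level}

We use the scales $m_j=j^2$ for $j\ge j_0$, with $j_0$ large. Put
\[
\delta_j=\theta^{m_j},\qquad R_j=(\theta/\alpha^2)^{m_j/4}.
\]
In \emph{step $j$} we use the notation of Section \ref{sec:comp} with $m=m_j$ and $n=m_{j+1}$.

Choose $a_{j_0}\in\{1,\dots,N_{m_{j_0}}\}$ and configurations $\sigma_j$ of the spins $m_j<i\le m_{j+1}$ uniformly, independently of each other and of the disorder. Define $a_{j+1}$ as the rank of $\tE_{a_j,\sigma_j}$ in the spectrum of $\tH$. Given the disorder, each label $(a_j,\sigma_j)$ is uniformly distributed.

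The \emph{patch} at scale $j$ is the set of eigenvalues of $H_{m_j}$ within $\delta_j$ of $E^{(m_j)}_{a_j}$. Let $K_j$ be its cardinality. We call step $j$ \emph{good} if
\begin{enumerate}
\item[(G1)] the label $(a_j,\sigma_j)$ is not crowded;
\item[(G2)] $K_j\le2^j$;
\item[(G3)] $R_j^2Y(E)<1$ for all $E\in\frac{\delta_j}2\mathbb Z$ with $|E-\tE_{a_j,\sigma_j}|\le\delta_j$.
\end{enumerate}
These conditions do not involve the $g_i$ with $i>m_j$.

\begin{lemma}\label{lem:good}
Almost surely, all but finitely many steps are good.
\end{lemma}

\begin{proof}
We show that the failure probabilities are summable. For (G1) this is \eqref{eq:crowd}.

If (G2) fails, then at least $p=2^{j-1}$ other levels of the patch lie on one side of the tagged level. This has probability at most $2\EE\rho_{m_j}(p)$. For large $j$, let $l$ be the largest index with $N_{m_l}\le p$. Then $\rho_{m_l}(p)=0$ and $m_l\ge cj$. Iterating Lemma \ref{lem:block} gives $\EE\rho_{m_j}(p)\le Ce^{-cj}$.

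Consider finally the event that (G1) and (G2) hold and (G3) fails. Only $Cn/\delta_j$ grid points are relevant. By Proposition \ref{prop:BS}(i), each has $R_j^2Y(E)\ge1$ with probability at most $CR_j^2n^2N_n\alpha^{2m}$. An interval of length $\delta_j$ that contains a level satisfying (G1) and (G2) contains at most $2^j$ levels of $\tH$. So each such grid point affects at most $2^{j+1}$ of the $N_n$ labels. The event therefore has probability at most $Cn^32^j(\alpha^2/\theta)^{m_j/2}$.
\end{proof}

\subsection{Dissolution of the tagged patch}

\begin{proposition}\label{prop:tag}
Almost surely, $K_j=1$ for all large $j$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the patch does not grow.} Let step $j$ be good. Put $\eta=\delta_j/2$, and let $q\in\mathbb Z$ satisfy $\tE_{a_j,\sigma_j}\in[q\eta,(q+1)\eta)$. Let
\[
I=[(q-1)\eta,(q+2)\eta),
\]
and let $M_j$ be the number of eigenvalues of $\tH$ in $I$. All points of $I$ are within $\delta_j$ of $\tE_{a_j,\sigma_j}$. By (G1), these $M_j$ eigenvalues belong to the patch at scale $j$, shifted by $\sigma_j\cdot h$.

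By (G3) and Proposition \ref{prop:BS}(ii), the counting functions of $H_n$ and $\tH$ agree at the four points $(q-1)\eta,\dots,(q+2)\eta$. So $H_n$ has $M_j$ eigenvalues in $I$, and $E^{(n)}_{a_{j+1}}\in[q\eta,(q+1)\eta)$. As $\delta_{j+1}\le\eta$, the patch at scale $j+1$ lies in $I$. Hence
\begin{equation}\label{eq:mono}
K_{j+1}\le M_j\le K_j .
\end{equation}

\textbf{Step 2: the discriminant.} Let step $j$ be good with $M_j\ge2$. By Proposition \ref{prop:BS}(iii) and continuity, for all complex $g=(g_{m+1},\dots,g_n)$ with $\max_i|g_i|<R_j$, exactly $M_j$ eigenvalues $\lambda_p(g)$ of $\tH+W(g)$ have real part in $I$. Their imaginary parts are at most $\|W(g)\|\le C(\theta\alpha^2)^{m_j/4}$ in absolute value. The power sums of the $\lambda_p(g)$ are integrals of $z^l\Tr(z-\tH-W(g))^{-1}$ over a fixed rectangle. Therefore
\[
\Phi_j(g)=\prod_{p<p'}(\lambda_p(g)-\lambda_{p'}(g))^2
\]
is holomorphic in this polydisc. For $j_0$ large, $|\Phi_j|<1$. Also $\Phi_j(0)\ne0$ almost surely. Evaluating at the actual couplings, define
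\[
\kappa_j=\frac{\log^+|\Phi_j(0)/\Phi_j(g)|}{\log(1/|\Phi_j(0)|)} .
\]
Put $\kappa_j=0$ if the step is not good or if $M_j=1$.

The function $\Phi_j$ is independent of the $2j+1$ variables at which it is evaluated. Lemma \ref{lem:cartan} thus gives
\[
\EE\kappa_j\le C\,\frac{\log(2j+2)}{\log R_j}\le C\,\frac{\log j}{j^2}.
\]
Hence $\sum_j\kappa_j<\infty$ almost surely.

\textbf{Step 3: conclusion.} By Lemma \ref{lem:good} and \eqref{eq:mono}, $K_j$ is almost surely eventually constant. Suppose that the constant is at least $2$. Let $e^{-L_j}$ be the product of the squared differences of the levels in the patch at scale $j$. Then $L_j<\infty$. Also $e^{-L_j}\le\delta_j^2$, so $L_j\to\infty$.

For large $j$ there is equality in \eqref{eq:mono}. Then $\Phi_j(0)=e^{-L_j}$ and $\Phi_j(g)=e^{-L_{j+1}}$, so $L_{j+1}\le(1+\kappa_j)L_j$. Since $\sum_j\kappa_j<\infty$, the sequence $L_j$ is bounded. This is a contradiction.
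\end{proof}

\subsection{Proof of Theorem \ref{thm:dis}}

Since $a_j$ is uniform given the disorder, $\rho_{m_j}(1)\le\PP(K_j\ge2\mid\text{disorder})$. By Proposition \ref{prop:tag} and dominated convergence, this tends to zero almost surely.

For general $n$, take $j$ with $m_j+2\le n<m_{j+1}+2$. Lemma \ref{lem:block} gives $\rho_n(1)\le\rho_{m_j}(1)+\Delta_{m_j,n}$. Since $\EE\Delta_{m_j,n}\le Ce^{-cn}$, the last term also tends to zero almost surely. \qed

\section{Anti-resonances}\label{sec:anti}

Let $\caG_m$ be the set of eigenvalues $E^{(m)}_a$ such that
\[
|E^{(m)}_a-E^{(m)}_b|>\theta^m\ \text{ for all }b\ne a,\qquad|E^{(m)}_a+E^{(m)}_b|>\theta^m\ \text{ for all }b .
\]

\begin{corollary}\label{cor:anti}
Let $\alpha<1/\sqrt2$ and $\theta<1/2$, and let Assumption \ref{ass} hold. Then $|\caG_m|/N_m\to1$ almost surely.
\end{corollary}

\begin{proof}
Consider the model \eqref{eq:model} with bath Hamiltonian $H_B\oplus(-H_B)$ and couplings $V_i\oplus V_i$. Conjugation by the product of the Pauli matrices $Y$ of all spins changes the sign of every $X_i$ and $Z_i$. Hence the Hamiltonian of this model is unitarily equivalent to $H_m\oplus(-H_m)$. Conditions (i) and (ii) for the original model give condition (i) for the doubled one. Apply Theorem \ref{thm:dis} to it.
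\end{proof}

\section{Moments and proof of Theorem \ref{thm:main}}\label{sec:mom}

\subsection{The semi-perturbed process}

Since $\alpha^2<\frac12$, we can choose $\varrho\in(0,1)$ and then $\theta<\frac12$ such that $\alpha^{2\varrho}<\frac12<\theta^\varrho$. Put $m=\lfloor\varrho n\rfloor$ and $k=n-m$. Then
\begin{equation}\label{eq:scales}
n^2N_n\alpha^{2m}\to0,\qquad w_n/\theta^m\to0 .
\end{equation}

By Weyl's inequality, the ordered eigenvalues of $H_m$ are within $O(1)$ of those of $\sum_{i\le m}h_iZ_i$. The law of large numbers and Lindeberg's theorem then show that the empirical distribution of $E^{(m)}_a/\sqrt m$ converges almost surely to the centered Gaussian law of variance $\mathsf s^2$. Let $\mathfrak g$ be the density of this law. With Corollary \ref{cor:anti} we obtain, almost surely,
\begin{equation}\label{eq:dos}
\frac{2^kw_n}{\sqrt k}\sum_{E\in\caG_m}\mathfrak g(E/\sqrt k)=\mathsf s\sqrt{\frac{2\pi n}k}\cdot\frac1{N_m}\sum_{E\in\caG_m}\mathfrak g(E/\sqrt k)\longrightarrow\mathsf s\sqrt{\frac{2\pi}{1-\varrho}}\cdot\frac{\sqrt{1-\varrho}}{\mathsf s\sqrt{2\pi}}=1 .
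\end{equation}
Fix a realization of the disorder for which \eqref{eq:dos} and Corollary \ref{cor:anti} hold. Write $\PP'=\PP(\,\cdot\mid\caF_m)$, so that only the $k$ fields $h_{m+1},\dots,h_n$ are averaged.

\subsection{Computation of moments}

Given $\sigma_1,\dots,\sigma_q\in\Sigma_k$, call $s_x=(\sigma_1(x),\dots,\sigma_q(x))$ the \emph{column} at site $x$. The tuple is \emph{typical} if each element of $\{\pm1\}^q$ occurs as a column $2^{-q}k$ times, up to an error of at most $k^{3/4}$. By Hoeffding's inequality, the fraction of atypical tuples is at most $Ce^{-2\sqrt k}$.

\begin{proposition}\label{prop:mom}
For bounded intervals $I_1,\dots,I_q$,
\[
\sum\PP'\big(E_i+\sigma_i\cdot h\in w_nI_i\text{ for }i=1,\dots,q\big)\longrightarrow\prod_{i=1}^q|I_i| ,
\]
where the sum is over $q$-tuples of distinct pairs $(E_i,\sigma_i)\in\caG_m\times\Sigma_k$.
\end{proposition}

\begin{proof}
If $r$ of the $\sigma_i$ are linearly independent, then the corresponding variables $\sigma_i\cdot h$ have a joint density bounded by one. To see this, integrate over $r$ fields for which the $r\times r$ minor is a nonzero integer. The probability in the sum is then at most $Cw_n^r$. We distinguish four cases.

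\emph{Case 1: $\sigma_i=\pm\sigma_j$ for some $i\ne j$.} The event forces $|E_i\mp E_j|\le Cw_n<\theta^m$. The definition of $\caG_m$ and the distinctness of the pairs exclude this. These terms vanish for large $n$.

\emph{Case 2: all other linearly dependent tuples.} The columns span a subspace $U\subset\RR^q$ of dimension $r<q$. The number of possible $U$ depends only on $q$, so we fix one. There is a set $F$ of $r$ coordinates such that $U$ is given by equations $u_j=\sum_{i\in F}v_{ji}u_i$ for $j\notin F$. The $\sigma_i$ with $i\in F$ are linearly independent.

The space $U$ contains at most $2^r-1$ sign vectors. Otherwise $(\sum_{i\in F}v_{ji}u_i)^2=1$ for all $u\in\{\pm1\}^F$ and all $j\notin F$. This forces $v_{ji}v_{ji'}=0$ for $i\ne i'$, so $\sigma_j=\pm\sigma_i$ for some $i$, which is Case 1. Hence there are at most $(2^r-1)^k$ tuples $(\sigma_i)$.

The event forces $|E_j-\sum_{i\in F}v_{ji}E_i|\le Cw_n$ for $j\notin F$. Given $(E_i)_{i\in F}$, this leaves at most one choice for each $E_j\in\caG_m$. The contribution is at most
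\[
C(2^r-1)^kN_m^rw_n^r\le Cn^{r/2}(1-2^{-r})^k\to0 .
\]

\emph{Case 3: linearly independent atypical tuples.} These contribute at most $Ce^{-2\sqrt k}(N_nw_n)^q\to0$.

\emph{Case 4: typical tuples.} For large $k$ these are linearly independent, so the $E_i$ range freely over $\caG_m$. By Lemma \ref{lem:lclt}, each term equals
\[
\Big(\frac{w_n}{\sqrt k}\Big)^q\prod_i|I_i|\,\Big(\prod_i\mathfrak g(E_i/\sqrt k)+o(1)\Big),
\]
with a uniform error. There are $(1-o(1))2^{qk}$ typical tuples, and $N_nw_n/\sqrt k$ is bounded. Now \eqref{eq:dos} gives the limit $\prod_i|I_i|$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Fix finitely many disjoint bounded intervals of the form $[x,y)$. Consider the numbers of points $(E+\sigma\cdot h)/w_n$, with $E\in\caG_m$ and $\sigma\in\Sigma_k$, in these intervals. By Proposition \ref{prop:mom}, their joint factorial moments under $\PP'$ converge to those of independent Poisson variables whose means are the lengths. The method of moments gives convergence in distribution.

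The density of $\sigma\cdot h$ does not depend on $\sigma$, and it is at most $C/\sqrt k$ by Lemma \ref{lem:lclt}. So the remaining levels of $\tH$ contribute an expected number of points at most $C(N_m-|\caG_m|)2^kw_n/\sqrt k\to0$. By dominated convergence, the counts for $\tH$ have the same Poisson limit under $\PP$.

At each endpoint $x$, Proposition \ref{prop:BS} and \eqref{eq:scales} give
\[
\PP\big(\caN(H_n,w_nx)\ne\caN(\tH,w_nx)\big)\le\EE\,Y(w_nx)\to0 .
\]
So the counts for $H_n$ have this limit too. This proves the convergence of Laplace functionals for step functions $\varphi$. The general case follows by approximating $\varphi$ from above and below. \qed

\section{Proof of Theorem \ref{thm:msa}}\label{sec:msa}

\subsection{Setup}

Let $B(\sigma,r)$ be the closed ball for the metric $d$. For $t>0$ we have $|B(\sigma,r)|\le e^{tr}\prod_{i\ge1}(1+e^{-ti})\le e^{tr+1/t}$. Hence
\begin{equation}\label{eq:vol}
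|B(\sigma,r)|\le e^{2\sqrt r}.
\end{equation}
Two configurations at distance $r$ differ in at most $\sqrt{2r}$ sites.

Put $\mu=\frac12\log(1/\alpha)$ and $W_i=\alpha^ig_iV_i$. For $0<\epsilon\le1$, let $\Omega_g$ be the event that
\[
\|W_i\|\le\epsilon e^{-\mu i}\quad\text{for all }i .
\]
It restricts only finitely many $g_i$ and has positive probability. It holds surely if $\sup_i\|V_i\|\le\epsilon$. From now on we fix $g\in\Omega_g$, and probabilities refer to $h$. All bounds are uniform in $g$.

For integers $M$ and $r_0$ define
\[
r_k=M^kr_0,\qquad a_k=r_k^\zeta,\qquad\mu_k=a_k/r_k,\qquad\delta_k=e^{-a_k},\qquad J_k=\lceil8a_k/\mu\rceil .
\]
The boxes and the resonant sets at scale $k$ are
\begin{align*}
\Lambda_k(\sigma)&=\{\tau\in B(\sigma,r_k):\tau(i)=\sigma(i)\text{ for }i>J_k\},\\
\caR_k(E)&=\{\sigma\in\Sigma_n:\dist(E,\spec H_n|_{\Lambda_k(\sigma)})\le\delta_k\},
\end{align*}
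where $H_n|_\Lambda$ is the compression of $H_n$ to $\ell^2(\Lambda;\CC^D)$.

\subsection{A Wegner estimate for many boxes}

\begin{lemma}\label{lem:wegner}
For each $p\ge1$ there are constants $A_p\ge1$ and $C_p$, depending only on $p$ and $D$, with the following property. If $2^p$ configurations $\sigma_j$ have mutual distances in $[A_pr_k,L]$, then
\[
\PP\big(\exists E:\ \sigma_j\in\caR_k(E)\text{ for all }j\big)\le e^{C_p\sqrt L}\,\delta_k^p .
\]
\end{lemma}

\begin{proof}
Write $P=2^p$, $r=r_k$ and $A=A_p$.

\textbf{Step 1: independent directions.} For $\pi\in\{\pm1\}^P$ let $S_\pi$ be the set of sites $i$ with $(\sigma_j(i))_j=\pi$, and let $\omega_\pi=\sum_{i\in S_\pi}i$. Call $\pi$ \emph{heavy} if it is not constant and $\omega_\pi\ge2^{-P}Ar$. For $j\ne j'$ we have $\sum_{\pi:\pi_j\ne\pi_{j'}}\omega_\pi=d(\sigma_j,\sigma_{j'})\ge Ar$. So the $P$ sign vectors $(\pi_j)_{\pi\text{ heavy}}$ are distinct.

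An affine space of dimension $p-1$ contains at most $2^{p-1}$ sign vectors, because it projects injectively onto $p-1$ coordinates. Hence there are indices $j_0,\dots,j_p$ and heavy $\pi^1,\dots,\pi^p$ such that the matrix
\[
\mathsf M=(\pi^c_{j_b}-\pi^c_{j_0})_{1\le b,c\le p}
\]
is invertible. There are finitely many such matrices, so $|\mathsf Mt|_\infty\ge c_p|t|_\infty$ with $c_p>0$. Define $v^c\in\RR^n$ by $v^c_i=i/\omega_{\pi^c}$ on $S_{\pi^c}$ and $v^c_i=0$ elsewhere. Then $\sigma_j\cdot v^c=\pi^c_j$.

\textbf{Step 2: motion of the eigenvalues.} For $b=0,\dots,p$ fix an index and let $\lambda_b$ be the ordered eigenvalue of $H_n|_{\Lambda_k(\sigma_{j_b})}$ with that index. Let $h=y+\sum_ct_cv^c$ with $y$ fixed. For $\tau\in\Lambda_k(\sigma)$,
\[
\Big|(\tau-\sigma)\cdot\sum_ct_cv^c\Big|\le2r\cdot\frac{2^P}{Ar}\,|t|_\infty .
\]
By Weyl's inequality, $\lambda_b-\sigma_{j_b}\cdot h$ is therefore Lipschitz in $t$ with constant $2^{P+1}/A$. So the map $t\mapsto(\lambda_b-\lambda_0)_{b=1}^p$ is $\mathsf Mt$ plus a map with Lipschitz constant $2^{P+2}/A$. Take $A\ge2^{P+3}/c_p$. Then the set of $t$ with $\max_b|\lambda_b-\lambda_0|\le2\delta_k$ has diameter at most $8\delta_k/c_p$ in the maximum norm.

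\textbf{Step 3: integration.} Let $i_c=\max S_{\pi^c}$, and use $(t,y)$ with $y_{i_c}=0$ as coordinates for $h$. The Jacobian is $\prod_cv^c_{i_c}\le1$. If $h$ lies in the unit cube, then $|y_i|\le1$ on $\bigcup_cS_{\pi^c}$ and $|y_i|\le\frac12$ elsewhere. This union has at most $P\sqrt{2L}$ sites. So the event of Step 2 has probability at most $2^{P\sqrt{2L}}(8\delta_k/c_p)^p$. By \eqref{eq:vol}, there are at most $(De^{2\sqrt L})^{p+1}$ choices of the eigenvalue indices.
\end{proof}

We now choose the parameters in the following order:
\[
q=\lceil2+8/\mu\rceil,\qquad K=2^q,\qquad A=\max(A_1,A_q),\qquad M\ge8KA\ \text{ with }\ M^{1-\zeta}\ge16K+1 .
\]
Then we take $r_0$ large, and finally $\epsilon$ small. In particular, $\mu_k\le\mu/2$ and $J_k\le r_k/(8K)$ for all $k$.

Let $\Omega_h$ be the event that, for all $k\ge0$, all $n$ and all $E$, the set $\caR_k(E)$ does not contain $K$ points with mutual distances in $[Ar_k,4r_{k+1}]$.

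\begin{lemma}\label{lem:sparse}
For $r_0$ large, $\PP(\Omega_h^c)\le\sum_k\delta_k$.
\end{lemma}

\begin{proof}
Fix $k$ and put $L=4r_{k+1}$. Let $\sigma_1,\dots,\sigma_K$ have mutual distances in $[Ar_k,L]$, and let $T_j$ be the set of sites where $\sigma_j$ differs from $\sigma_1$. A spin $i>J_k$ outside $\bigcup_jT_j$ only shifts the spectra of all $K$ boxes by a common amount. Hence the event in Lemma \ref{lem:wegner} depends only on $\min(n,L)$, on the sets $T_j$, and on the values of $\sigma_1$ on $\{1,\dots,J_k\}\cup\bigcup_jT_j$. There are at most
\[
L\,2^{J_k}\big(e^{2\sqrt L}2^{\sqrt{2L}}\big)^K
\]
such events. Our choice of $q$ gives $2^{J_k}\delta_k^{q-2}\le2$. So their union has probability at most $e^{C\sqrt L}\delta_k^2$. Since $\zeta>\frac12$, this is at most $\delta_k$ for $r_0$ large.
\end{proof}

\subsection{The multiscale step}

Let $H_n\psi=E\psi$ with $\psi\ne0$. Call $\sigma$ a \emph{$k$-peak} if $|\psi(\tau)|\le e^{\mu_kd(\sigma,\tau)}|\psi(\sigma)|$ for all $\tau$.

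\begin{proposition}\label{prop:peak}
On $\Omega_h$, for every $k$, every $k$-peak belongs to $\caR_k(E)$. Consequently, for every $\tau$,
\begin{equation}\label{eq:peak}
|\psi(\tau)|\le\max_{\tau'\in\caR_k(E)}e^{-\mu_kd(\tau,\tau')}|\psi(\tau')| .
\end{equation}
\end{proposition}

\begin{proof}
By the triangle inequality, a maximizer of $e^{-\mu_kd(\tau,\tau')}|\psi(\tau')|$ over all $\tau'$ is a $k$-peak. So the first claim implies \eqref{eq:peak}. We prove the first claim by induction. For a set $\Lambda'$ and $\phi=\chi_{\Lambda'}\psi$,
\begin{equation}\label{eq:comm}
((H_n-E)\phi)(\tau)=\sum_i\big(\chi_{\Lambda'}(\tau^i)-\chi_{\Lambda'}(\tau)\big)W_i\psi(\tau^i).
\end{equation}

Let $\sigma$ be a $0$-peak, normalized by $|\psi(\sigma)|=1$, and take $\Lambda'=\{\sigma\}$. Then $\|(H_n-E)\phi\|\le\sum_i\epsilon e^{-\mu i}(e^{\mu_0i}+1)\le\delta_0$ for $\epsilon$ small. Hence $\sigma\in\caR_0(E)$.

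Now assume \eqref{eq:peak} at scale $k$. Let $\sigma$ be a $(k+1)$-peak with $|\psi(\sigma)|=1$. Write $L=r_{k+1}$, $a=a_{k+1}$ and $J=J_{k+1}$.

\textbf{Step 1: a shell without resonances.} On $\Omega_h$, the set $\caR_k(E)\cap B(\sigma,2L)$ is covered by at most $K-1$ balls of radius $Ar_k\le L/(8K)$. Divide $[0,L]$ into $K$ equal intervals. One of them contains in its interior none of the distances from $\sigma$ to the centers of these balls. Let $\rho$ be its midpoint. Since $J\le L/(8K)$, every $\tau$ with $|d(\sigma,\tau)-\rho|\le J$ satisfies
\[
d(\sigma,\tau)\le L,\qquad d(\tau,\caR_k(E))\ge L/(4K).
\]
The peak property gives $|\psi(\tau')|\le e^{a+\mu_{k+1}d(\tau,\tau')}$ for such $\tau$ and all $\tau'$. We insert this in \eqref{eq:peak} and use $\mu_k=M^{1-\zeta}\mu_{k+1}$:
\begin{equation}\label{eq:shell}
|\psi(\tau)|\le\exp\Big(a-(M^{1-\zeta}-1)\frac a{4K}\Big)\le e^{-3a}\qquad\text{if }|d(\sigma,\tau)-\rho|\le J .
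\end{equation}

\textbf{Step 2: an approximate eigenvector.} Let $\Lambda=\Lambda_{k+1}(\sigma)$ and $\Lambda'=\Lambda\cap B(\sigma,\rho)$, and consider \eqref{eq:comm} at $\tau\in\Lambda$. A term with $i\le J$ is nonzero only if exactly one of $\tau,\tau^i$ lies in $B(\sigma,\rho)$. Then \eqref{eq:shell} applies to $\tau^i$. The terms with $i>J$ sum to at most
\[
\sum_{i>J}e^{-\mu i}e^{\mu_{k+1}(L+i)}\le\sum_{i>J}e^{a-\mu i/2}\le Ce^{-3a}.
\]
By \eqref{eq:vol}, $\|\chi_\Lambda(H_n-E)\phi\|\le Ce^{\sqrt L-3a}\le\delta_{k+1}$ for $r_0$ large. As $\phi$ is supported in $\Lambda$ and $\|\phi\|\ge1$, we conclude that $\sigma\in\caR_{k+1}(E)$.
\end{proof}

\subsection{End of the proof}

Let $\Omega_0=\Omega_g\cap\Omega_h$. Since $\sum_k\delta_k\to0$ as $r_0\to\infty$, Lemma \ref{lem:sparse} gives the claims about $\PP(\Omega_0)$.

We have $\sum_j|\psi_{n,j}(\sigma)|^2=D$, so $Q_n\le D$. For the first bound in \eqref{eq:msa} we may therefore assume that
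\[
(A+2)r_k\le d(\sigma,\tau)<(A+2)r_{k+1}\quad\text{for some }k\ge0 .
\]
Apply Lemma \ref{lem:wegner} with $p=1$ to each pair in $B(\sigma,r_k)\times B(\tau,r_k)$. Outside an event of probability at most $e^{C\sqrt{r_k}}\delta_k\le Ce^{-a_k/2}$, no set $\caR_k(E)$ meets both balls. Then, on $\Omega_h$, \eqref{eq:peak} shows that every eigenvector satisfies
\[
|\psi(\sigma)|\le\sum_{\sigma'\notin B(\sigma,r_k)}e^{-\mu_kd(\sigma,\sigma')}|\psi(\sigma')|
\]
or the same inequality with $\tau$ in place of $\sigma$. We sum over the eigenbasis and use $Q_n\le D$ and \eqref{eq:vol}:
\[
Q_n(\sigma,\tau)\le2D\sum_{s>r_k}e^{2\sqrt s-\mu_ks}\le Ce^{-a_k/2}.
\]
Here we used that $\mu_ks\ge8\sqrt s$ for $s\ge r_k$ when $r_0$ is large. Since $a_k\ge c\,d(\sigma,\tau)^\zeta$, the first bound follows.

For the second bound, note that
\[
\tfrac12\big(1-\langle\psi,Z_i\psi\rangle^2\big)=\sum_{\sigma,\tau:\,\sigma(i)\ne\tau(i)}|\psi(\sigma)|^2|\psi(\tau)|^2 .
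\]
By the first inequality in \eqref{eq:eps},
\[
\sum_j\varepsilon_\ell(\psi_{n,j})\le\sum_{i\ge\ell}\sum_\sigma\sum_{\tau:\,d(\sigma,\tau)\ge i}Q_n(\sigma,\tau).
\]
The first bound, \eqref{eq:vol} and $\zeta>\frac12$ finish the proof. \qed

\appendix

\section{A Cartan estimate in many variables}

\begin{lemma}\label{lem:cartan}
Let $R\ge4$. Let $\Phi$ be holomorphic on $\{g\in\CC^k:\max_i|g_i|<R\}$, with $|\Phi|\le1$ and $\Phi(0)\ne0$. If $g$ is uniform on $[-\frac12,\frac12]^k$, then, with an absolute constant $C$,
\[
\EE\log^+\Big|\frac{\Phi(0)}{\Phi(g)}\Big|\le C\,\frac{\log(k+1)}{\log R}\,\log\frac1{|\Phi(0)|}.
\]
\end{lemma}

\begin{proof}
Write $g=tu$ with $t=2|g|_\infty$. Then $t$ is independent of $u$ and has density $kt^{k-1}\le k$ on $[0,1]$. Fix $u$, and put $f(t)=\Phi(tu)$ and $L=-\log|\Phi(0)|$. The function $f$ is holomorphic for $|t|<2R$.

Let $z_1,\dots,z_l$ be its zeros in $|t|<\sqrt R$, and factor
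\[
f=f_1\prod_{p=1}^lb_{z_p},\qquad b_z(t)=\frac{R(t-z)}{R^2-\bar zt}.
\]
By the maximum principle, $|f_1|\le1$ for $|t|\le R$. Evaluating at zero gives $l\le2L/\log R$ and $-\log|f_1(0)|\le L$.

The function $-\log|f_1|$ is nonnegative and harmonic for $|t|<\sqrt R$. For $t\in[0,1]$, Harnack's inequality yields
\[
\log\Big|\frac{f_1(0)}{f_1(t)}\Big|\le\frac{2L}{\sqrt R-1}\le\frac{4L}{\log R}.
\]
Moreover, $|b_z(0)/b_z(t)|\le2|z|/|t-z|\le2(1+|t-z|^{-1/2})^2$, and $\EE|t-z|^{-1/2}\le3k$. By Jensen's inequality, each zero contributes at most $\log2+2\log(1+3k)$ to the expectation.
\end{proof}

\section{Local central limit theorem}

\begin{lemma}\label{lem:lclt}
Fix $q$. As $k\to\infty$, the density of $k^{-1/2}(\sigma_i\cdot h)_{i\le q}$ converges to $\mathfrak g^{\otimes q}$, uniformly on $\RR^q$ and uniformly over typical tuples in $\Sigma_k^q$.
\end{lemma}

\begin{proof}
Take any sequence of typical tuples. The characteristic function is $\prod_x\hat\varphi(t\cdot s_x/\sqrt k)$, where $\hat\varphi(u)=\sin(u/2)/(u/2)$. Since $k^{-1}\sum_x(t\cdot s_x)^2\to|t|^2$, it converges pointwise to $e^{-\mathsf s^2|t|^2/2}$.

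We have $|\hat\varphi(u)|\le(1+u^2/12)^{-1/2}$. The column $s=(\sgn t_i)_i$ satisfies $t\cdot s\ge|t|$, and it occurs at least $2^{-q-1}k$ times for large $k$. So the characteristic function is bounded in modulus by
\[
\big(1+|t|^2/(12k)\big)^{-2^{-q-2}k}.
\]
This bound decreases in $k$ and is integrable for large $k$. Dominated convergence and Fourier inversion give the claim.
\end{proof}

\end{document}
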